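\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\title{Monge--Amp\`ere equations without entire solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cl}{{\rm cl}\,}
\newcommand{\bd}{{\rm bd}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\D}{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Minkowski's problem for unbounded convex sets whose normal vectors fill an open hemisphere amounts to solving $\det D^2u=f$ by a convex function defined on all of $\R^n$. We show that this can be impossible even for very regular data. For each $n\ge 2$ there is a smooth function $f\ge 1$ of polynomial growth for which no entire convex solution exists, classical or generalized. In the other direction, we prove that a measure is the Monge--Amp\`ere measure of an entire convex function if it grows slowly along every hyperplane. Both results come from the volume of a pyramid inscribed in a gradient image.
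\end{abstract}

\section{Introduction}\label{sec1}

Let $n\ge 2$. The space $\R^n$ carries its standard scalar product $\langle\cdot\,,\cdot\rangle$ and norm $\|\cdot\|$. We write $o$ for its origin, $B^n$ for its closed unit ball and $V_n$ for Lebesgue measure.

An {\em entire convex function} is a convex function $u:\R^n\to\R$. Its {\em Monge--Amp\`ere measure} is given by
$$ Mu(E)\coloneqq V_n(\partial u(E))\quad\mbox{for Borel sets }E\subseteq\R^n,$$
where $\partial u(E)$ is the set of subgradients of $u$ at points of $E$. This measure is locally finite, and it has the density $\det D^2u$ if $u$ is of class $C^2$. We are concerned with the following question. Is every locally finite Borel measure, or at least every measure with a smooth positive density, of the form $Mu$? In one variable it suffices to integrate twice, and for the Laplace operator the corresponding answer is affirmative in all dimensions. Since nothing is prescribed at infinity, there is no evident obstruction.

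Geometrically, this is a case of Minkowski's problem for unbounded sets. Parametrize the open lower hemisphere of $S^n$ by $x\mapsto (x,-1)/\sqrt{1+\|x\|^2}$. If a closed convex set $K\subset\R^{n+1}$ has supporting hyperplanes with all these outer normal vectors, then its support function yields the entire convex function $u(x)=h(K,(x,-1))$. The surface area measure of $K$ on the hemisphere corresponds to $\sqrt{1+\|x\|^2}\,\D Mu$. Complete noncompact convex hypersurfaces with prescribed Gauss curvature were studied by Chou and Wang \cite{CW95}. The work of Schneider \cite{Sch23} on pseudo-cones, continued by Semenov and Zhao \cite{SZ24}, assumes a recession cone with interior points. This corresponds to bounded domains in $\R^n$ and excludes the hemisphere.

For entire solutions, several sufficient conditions are known. Chou and Wang \cite{CW96} found infinitely many solutions of $\det D^2u=f$ if $f$ lies between two positive constants. Jian and Wang \cite{JW14} went on to densities of polynomial growth and to doubling densities; we return to their paper below. Solutions with prescribed asymptotic behavior were obtained for perturbations of Lebesgue measure, compactly supported ones in \cite{CL03, JX16} and ones of finite total variation in \cite{JTX26}. For rotation invariant data, see \cite{MU25}. We know of no earlier example of a locally finite measure without an entire solution.

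Our main result, proved in Section \ref{sec4}, answers the question in the negative. In inequalities between functions and measures, a function stands for the measure having it as Lebesgue density.

\begin{theorem}\label{T1}
For each $n\ge 2$ there are a number $N$ and a function $f\in C^\infty(\R^n)$ with
$$ 1\le f(x)\le 1+\|x\|^N\quad\mbox{for }x\in\R^n$$
such that no entire convex function $u$ satisfies $Mu=f$. More strongly, no entire convex function satisfies $f\le Mu\le cf$ with a constant $c\ge 1$.
\end{theorem}

By the last assertion and Whitney's approximation theorem, there are also real analytic examples. For $n=2$ the equation $\det D^2u=f$ has no $C^2$ solution on $\R^2$ at all, since such a solution would be convex or concave. Further, in the above parametrization, $(1+\|x\|^2)^{-(n+2)/2}/f(x)$ is a smooth positive function on the open hemisphere which is not the Gauss curvature of any complete convex hypersurface with this spherical image.

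The abstract of \cite{JW14} announces entire convex solutions whenever $f\ge 0$ ``is of polynomial growth at infinity''. If this is read as a polynomial upper bound, with or without a positive lower bound, then Theorem \ref{T1} disproves it. Our knowledge of \cite{JW14} rests on its abstract and on the account in \cite{CCK21}, so we assert nothing about the precise hypotheses in its text. In particular, we do not question existence under the doubling condition or under two-sided bounds by the same power of $\|x\|$.

The obstruction in our example is mass accumulating along parallel hyperplanes. The second result shows that some such accumulation is present in every counterexample. To state it, we need a definition.

\begin{definition}\label{D1}
A locally finite Borel measure $\mu$ on $\R^n$ {\em grows slowly along} the hyperplane $H$ if, for some $\varepsilon>0$,
$$ \int_1^\infty\frac{\D r}{1+\mu((H+\varepsilon B^n)\cap rB^n)}=\infty.$$
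\end{definition}

\begin{theorem}\label{T2}
If a locally finite Borel measure $\mu$ on $\R^n$ grows slowly along every hyperplane, then $\mu=Mu$ for some entire convex function $u$.
\end{theorem}

This is proved in Section \ref{sec5}. No density, lower bound or doubling property is assumed. The condition holds if $\mu(rB^n)=O(r\log r)$, and in the plane also if $\mu(x+B^2)=O(\log\|x\|)$ as $\|x\|\to\infty$. Our planar counterexample grows slowly along all lines except some of one fixed direction, so not even one direction can be exempted in Theorem \ref{T2}.

The method for Theorem \ref{T2} is taken from \cite[Secs. 5, 6]{Sch23}. There, a pyramid with a distant apex is inscribed in a set of bounded volume. This controls support functions, and a selection theorem then leads from compactly supported measures to infinite ones. The proof of Theorem \ref{T2} follows this pattern. For Theorem \ref{T1}, we use a similar pyramid estimate repeatedly to force the sublevel sets of a supposed solution ever further into a channel of bounded width.

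We have not tried to minimize $N$ (the proof gives $N=2701n$), and we do not have a condition that is both necessary and sufficient.

\section{Preliminaries on convex functions}\label{sec2}

The closure, boundary and convex hull of a set are denoted by cl, bd and conv, and $\kappa_n\coloneqq V_n(B^n)$. An inequality between measures holds {\em on} a set $T$ if it holds for all Borel subsets of $T$.

The following facts can be found in \cite[Chap. 1]{Gut01}. The measure $Mu$ is unchanged if an affine function is added to $u$. If entire convex functions $u_k$ converge locally uniformly to $u$, then $\int\psi\,\D Mu_k\to\int\psi\,\D Mu$ for all continuous $\psi$ with compact support.

Our first lemma resembles the pyramid estimate of \cite[Sec. 5]{Sch23}. For convex functions, the argument goes back to Aleksandrov's maximum principle (see \cite[Sec. 1.4]{Gut01}). It will be important that $G$ need not be convex.

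\begin{lemma}\label{L1}
Let $u$ be an entire convex function, $G$ a bounded open set, and $\ell$ an affine function with $\ell\le u$ on $\bd G$. Let $x\in G$, a unit vector $w$ and numbers $a,d,\delta>0$ be such that $\ell(x)-u(x)\ge a$ and
$$ \|z-x\|\le d,\qquad \langle z-x,w\rangle\le\delta\quad\mbox{for }z\in G.$$
Then $\partial(u-\ell)(G)$ contains the pyramid
$$ P\coloneqq{\rm conv}\left(\left\{\frac{a}{\delta}\,w\right\}\cup\left(\frac{a}{d}\,B^n\cap w^\perp\right)\right).$$
\end{lemma}

\begin{proof}
Let $p\in P$. Then $\langle p,z-x\rangle\le a$ for $z\in\cl G$. Hence the convex function $z\mapsto u(z)-\ell(z)-\langle p,z-x\rangle$ is at least $-a$ on $\bd G$ and at most $-a$ at $x$. It therefore attains its minimum over $\cl G$ at some point of $G$, and there $p$ is a subgradient of $u-\ell$.
\end{proof}

The pyramid has volume $\kappa_{n-1}a^n/(n\delta d^{n-1})$. If $G\subseteq rB^n$, we can take $d=\delta=2r$. Thus, if $Mu\le m$ on $G$ with a constant $m$, and if $\ell\le u$ on $\bd G$, then
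\begin{equation}\label{1}
\ell-u\le c_1r^2m^{1/n}\quad\mbox{on }G,
\end{equation}
where $c_1\coloneqq 2(n\kappa_n/\kappa_{n-1})^{1/n}$. The next estimate goes in the opposite direction.

\begin{lemma}\label{L2}
If an entire convex function satisfies $0\le u\le h$ and $Mu\ge m$ on a ball of radius $r$, with constants $h$ and $m$, then $m\le(4h/r^2)^n$.
\end{lemma}

\begin{proof}
On the concentric ball of radius $r/2$, all subgradients of $u$ have norm at most $2h/r$. This gives $m(r/2)^n\le(2h/r)^n$.
\end{proof}

In the next two sections we write points as $x=(s,y)\in\R\times\R^{n-1}$ and put $e\coloneqq(1,0,\dots,0)$. Let $L,h>0$ and $\tilde u(s,y)\coloneqq u(Ls,y)/h$. It follows from the definition of $Mu$ that a lower or upper bound $F$ for $Mu$ turns into the bound
\begin{equation}\label{2}
L^2h^{-n}F(Ls,y)
\end{equation}
for $M\tilde u$, on the corresponding set.

We fix unit vectors $v_1,\dots,v_n\in\R^{n-1}$ forming the vertices of a regular simplex centered at the origin, and we define
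$$ \gamma(s,y)\coloneqq\max_{1\le i\le n}\langle v_i,y\rangle.$$
For $n=2$ this is $|y|$. The function $\gamma$ is convex, positively homogeneous and $1$-Lipschitz in $y$, and $\|y\|/n\le\gamma(s,y)\le\|y\|$. We also need the double cone
$$ \Delta\coloneqq\{(s,y): |s|+\|y\|\le 2\}.$$
It contains $B^n$, and it is the convex hull of $\pm 2e$ and the points $(0,y)$ with $\|y\|\le 2$.

\section{Walls}\label{sec3}

We first describe the idea. By Lemma \ref{L2}, a sublevel set of $u$ cannot penetrate a region of very large density, which we think of as a wall. By (\ref{1}), it is nearly spanned by points on the boundary of a region of small density at which $u$ is still moderate. (Arguments about the location of extreme points are familiar from Caffarelli \cite{Caf90}.) We surround the $s$-axis by $n$ walls that bulge slightly towards it. A convex set can touch each of them only once, and $n$ points do not span $\R^n$. So the set has to reach one far end of the walls. A second, heavier obstacle then forces it to be long in the opposite direction as well. The following lemma makes this precise.

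\begin{lemma}\label{L3}
There is a number $q_0\ge 100$, depending only on $n$, with the following property. For $q\ge q_0$ and $2\le\rho\le q$ there is a function $g\in C^\infty(\R^n)$, with $0\le g\le q^{97n}$ and with compact support in
$$ \{|s|>q^{-17},\ \rho<\gamma<\rho+1/q\},$$
such that every entire convex function $u\ge 0$ satisfying $u\le 1$ on $\Delta$ and
\begin{equation}\label{3}
g\le Mu\le qg+1\quad\mbox{on }T\coloneqq\{|s|\le q^6,\ \gamma<\rho+1/q\}
\end{equation}
has the following two properties:\\[1mm]
{\rm (a)} $u(0,y)>1$ whenever $\gamma(0,y)\ge\rho+1/q$,\\[1mm]
{\rm (b)} $u(2qe)\le q^{63}$ and $u(-2qe)\le q^{63}$.
\end{lemma}

\begin{proof}
All inequalities below hold if $q$ is sufficiently large, in dependence on $n$ only. Put $\sigma\coloneqq q^{-14}$, $\tau\coloneqq q^{-16}$ and
$$ \phi_i(x)\coloneqq\langle v_i,y\rangle-\sigma\|x\|^2,\qquad \phi(x)\coloneqq\max_{1\le i\le n}\phi_i(x)=\gamma(x)-\sigma\|x\|^2.$$
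Each $\phi_i$ is concave. On $\cl T$ we have $\gamma\le 2q$ and hence
\begin{equation}\label{4}
\|y\|\le 2nq,\qquad \|x\|\le 2q^6,\qquad \gamma-\frac{1}{4q}<\phi\le\gamma.
\end{equation}
The sets
\begin{align*}
W_1&\coloneqq\left\{\frac{\tau}{2}\le|s|\le q^6,\ \ \gamma\le\rho+\frac{1}{2q},\ \ \phi\ge\rho+\frac{\sigma}{32}\right\},\\
W_2&\coloneqq\left\{\frac14\le|s|\le\frac34,\ \ \rho+\frac{1}{4q}\le\gamma\le\rho+\frac{3}{4q}\right\}
\end{align*}
are compact and lie in $T$. They also lie in the open set
$$ U\coloneqq\{|s|>q^{-17},\ \phi>\rho,\ \gamma<\rho+1/q\},$$
where (\ref{4}) is used for $W_2$. We choose smooth functions $\chi_1,\chi_2:\R^n\to[0,1]$, even in $s$ and with compact support in $U$, such that $\chi_j=1$ on $W_j$ and $\chi_2=0$ for $|s|\ge 1$. Then
$$ g\coloneqq q^{52n}\chi_1+q^{96n}\chi_2$$
has the required size and support.

Let $u$ be as in the lemma. Since $u\le 1$ on $B^n$, convexity shows for $z\in\R^n$ and $h\ge 1$ that
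\begin{equation}\label{5}
u(z)\le h\quad\Rightarrow\quad u\le h\ \mbox{ on }B_z\coloneqq(1-\tau)z+\tau B^n.
\end{equation}

First we show that the wall $W_1$ cannot be penetrated, in spite of its gap at $s=0$:
\begin{equation}\label{6}
z\in T,\quad \gamma(z)\le\rho+\frac{1}{2q},\quad \phi(z)\ge\rho+\frac{\sigma}{16}\quad\Rightarrow\quad u(z)>q^{19}.
\end{equation}
Let $z$ be such a point, and choose $i$ with $\phi_i(z)=\phi(z)$. On $B_z$ we have $|s|\le q^6$ and $\gamma\le\rho+1/(2q)$, by convexity. Since $\phi_i$ is concave and at least $-2$ on $B^n$, we also have on $B_z$
$$ \phi\ge\phi_i\ge(1-\tau)\left(\rho+\frac{\sigma}{16}\right)-2\tau\ge\rho+\frac{\sigma}{16}-\tau(q+3)\ge\rho+\frac{\sigma}{32}.$$
Moving the center of $B_z$ by $\pm(3\tau/4)e$, away from the hyperplane $s=0$, we find in $B_z$ a ball of radius $\tau/4$ on which $|s|\ge\tau/2$. This ball lies in $W_1$, so $Mu\ge q^{52n}$ on it. If $u(z)\le q^{19}$, then (\ref{5}) and Lemma \ref{L2} give $q^{52n}\le(64q^{51})^n$, which is false. This proves (\ref{6}).

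Assertion (a) follows. Indeed, if it fails at $(0,y)$, then the segment from $o$ to $(0,y)$ contains a point $z$ with $\gamma(z)=\rho+1/(2q)$ and $u(z)\le 1$. By (\ref{4}) we have $\phi(z)>\rho+1/(4q)$, which contradicts (\ref{6}).

Second, we show that
\begin{equation}\label{7}
\mbox{there is a point }z_1=(s_1,y_1)\in T\mbox{ with }|s_1|=q^6\mbox{ and }u(z_1)\le q^{19}.
\end{equation}
Consider the open set
$$ G\coloneqq\{|s|<q^6,\ \gamma<\rho+1/q,\ \phi<\rho\}.$$
It contains $B^n$ and does not meet $U$, so that $Mu\le 1$ on $G$, by (\ref{3}). By (\ref{4}), we have $\gamma<\rho+1/(4q)$ on $\cl G$. Hence $\cl G\subset T$, and each point of $\bd G$ satisfies $|s|=q^6$ or $\phi=\rho$. Suppose that (\ref{7}) is false. Then the set
$$ Z\coloneqq\{z\in\bd G: u(z)\le q^{19}\}$$
is the union of the sets $Z_i\coloneqq Z\cap\{\phi_i=\rho\}$, $i=1,\dots,n$. The midpoint $z$ of two points $z',z''\in Z_i$ lies in $T$ and satisfies $u(z)\le q^{19}$, $\gamma(z)<\rho+1/(4q)$ and
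$$ \phi(z)\ge\phi_i(z)=\rho+\frac{\sigma}{4}\|z'-z''\|^2.$$
Therefore (\ref{6}) yields $\|z'-z''\|<1/2$.

Now pick one point from each nonempty $Z_i$. These at most $n$ points lie in a hyperplane, so there is a unit vector $w$ whose scalar product with each of them is nonpositive. Then $\langle w,z\rangle\le 1/2$ for all $z\in Z$. The affine function
$$ \ell(z)\coloneqq\frac12q^{13}\left(\langle w,z\rangle-\frac12\right)$$
is nonpositive on $Z$, and it is at most $q^{19}$ on $\cl G$, by (\ref{4}). Thus $\ell\le u$ on $\bd G$. Applying (\ref{1}) at the point $w\in G$, with $r=2q^6$ and $m=1$, we get $q^{13}/4-1\le 4c_1q^{12}$. This contradiction proves (\ref{7}). Since $g$ is even in $s$, we may assume that $s_1=q^6$.

Third, we show that
\begin{equation}\label{8}
\mbox{there is a point }z_2=(s_2,y_2)\in\cl T\mbox{ with }s_2=-q^3\mbox{ and }u(z_2)\le q^{63}.
\end{equation}
The open set
$$ G'\coloneqq\{-q^3<s<-1,\ \gamma<\rho+1/q\}\subset T\cap 2q^3B^n$$
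contains $-2e$. On it, $\chi_2=0$ and hence $Mu\le q^{52n+1}+1\le q^{53n}$. Suppose that $u>q^{63}$ at all points of $\bd G'$ with $s<-1$. Then $\ell(s,y)\coloneqq-q^{60}(s+1)$ satisfies $\ell\le u$ on $\bd G'$, and (\ref{1}) at the point $-2e$ gives $q^{60}-1\le 4c_1q^{59}$, which is false. Hence there is a point $z_2=(s_2,y_2)\in\bd G'$ with $s_2<-1$ and $u(z_2)\le q^{63}$. It satisfies $s_2=-q^3$ or $\gamma(z_2)=\rho+1/q$, and we have to exclude the latter.

Assume that $\gamma(z_2)=\rho+1/q$. The segment from $z_2$ to $z_1$ meets the hyperplane $s=1/2$ in a point $(1-\theta)z_2+\theta z_1$ with $0<\theta\le 2q^{-3}$. At this point, $u\le q^{63}$ and
$$ \gamma\ge\gamma(z_2)-\theta\|y_1-y_2\|\ge\rho+\frac1q-\frac{8n}{q^2}\ge\rho+\frac{1}{2q}.$$
Moving from this point towards $e/2$, where $\gamma=0$ and $u\le 1$, we find a point $z$ in the hyperplane $s=1/2$ with $\gamma(z)=\rho+1/(2q)$ and $u(z)\le q^{63}$. All points of $B_z$ have distance at most $\tau(\|z\|+1)\le 1/(4q)$ from $z$, hence $B_z\subset W_2$. Now (\ref{5}) and Lemma \ref{L2} give $q^{96n}\le(4q^{95})^n$, a contradiction. This proves (\ref{8}).

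Finally, for $j=1,2$ let $\theta_j\coloneqq 2q/|s_j|\le 2q^{-2}$. Then
$$ ({\rm sgn}\,s_j)\,2qe=\theta_jz_j+(1-\theta_j)\left(0,-\frac{\theta_j}{1-\theta_j}\,y_j\right).$$
The last point belongs to $\Delta$, by (\ref{4}). Hence (b) follows from (\ref{7}), (\ref{8}) and the convexity of $u$.
\end{proof}

\section{Densities without entire solutions}\label{sec4}

After a contraction of the $s$-axis, conclusion (b) of Lemma \ref{L3} reproduces the assumption on $\Delta$. We can therefore iterate, placing each new wall just outside the previous one. The thicknesses of the walls have a finite sum. Because of the gap at $s=0$, each bounded set meets only finitely many of them. The result is a channel which excludes all solutions that obey a given bound on $\Delta$.

We put $A\coloneqq 2600n$.

\begin{lemma}\label{L4}
Let $100n\le\beta<\beta'\le 101n$. For every sufficiently large $\rho$ there is a function $F\in C^\infty(\R^n)$, vanishing outside $\{\rho<\gamma<\rho+1\}$ and satisfying
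\begin{equation}\label{9}
0\le F(s,y)\le\rho^A|s|^{\beta'},
\end{equation}
such that no entire convex function $u\ge 0$ satisfies both $u\le\rho$ on $\Delta$ and
\begin{equation}\label{10}
F\le Mu\le\rho F+\rho(1+|s|)^\beta\quad\mbox{on }\{\gamma<\rho+1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho\ge q_0$ and $\rho^{\beta'-\beta}\ge 2^A$. Starting with $\rho_0\coloneqq\rho$ and $L_0\coloneqq 1$, we define for $k\in\N_0$
$$ q_k\coloneqq 2^k\rho,\qquad \rho_{k+1}\coloneqq\rho_k+\frac{1}{q_k},\qquad L_{k+1}\coloneqq q_kL_k,$$
$$ \lambda_k\coloneqq(q_k^7L_k)^\beta,\qquad h_k\coloneqq(\lambda_kL_k^2)^{1/n}.$$
Then $\rho_k<\rho+1$ and $2\le\rho_k\le q_k$. Moreover,
\begin{equation}\label{11}
\lambda_{k+1}\ge 2q_k^{100n}\lambda_k,\qquad h_{k+1}\ge q_k^{63}h_k,\qquad h_0\ge\rho.
\end{equation}
Let $g_k$ be the function that Lemma \ref{L3} provides for $q_k$ and $\rho_k$, and put
$$ F_k(s,y)\coloneqq\lambda_kg_k(s/L_k,y),\qquad F\coloneqq\sum_{k=0}^\infty F_k.$$
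The support of $F_k$ lies in $\{|s|>q_k^{-17}L_k,\ \rho_k<\gamma<\rho_{k+1}\}$. These sets are pairwise disjoint. Since $L_k=\rho^k2^{k(k-1)/2}$, we have $q_k^{-17}L_k\to\infty$. Thus the sum is locally finite, and $F$ is smooth.

On the support of $F_k$ we have $L_k<q_k^{17}|s|$. Using also $L_k\ge\rho^k$ and $97n+24\beta'\le A$, we obtain there
$$ F_k\le q_k^{97n+7\beta}L_k^{\beta'}L_k^{\beta-\beta'}\le q_k^A|s|^{\beta'}\rho^{-k(\beta'-\beta)}\le\rho^A|s|^{\beta'}.$$
This is (\ref{9}).

Suppose that $u$ is an entire convex function with the stated properties. Fix $k$ and consider the set $\{|s|\le q_k^6L_k,\ \gamma<\rho_{k+1}\}$. On it, $F_i=0$ for $i>k$, and
$$ \rho(1+|s|)^\beta\le q_k(2/q_k)^\beta\lambda_k\le\lambda_k/2.$$
For $i<k$, (\ref{11}) gives
$$ \rho F_i\le q_i^{97n+1}\lambda_i\le\lambda_{i+1}/2\le\lambda_k/2.$$
Since the supports of the $F_i$ are disjoint, (\ref{10}) yields $F_k\le Mu\le q_kF_k+\lambda_k$ on this set. By (\ref{2}) and the definition of $h_k$, the function
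$$ u_k(s,y)\coloneqq u(L_ks,y)/h_k$$
therefore satisfies (\ref{3}), with $g_k,q_k,\rho_k$ in place of $g,q,\rho$.

We claim that $u_k\le 1$ on $\Delta$ for all $k$. For $k=0$ this holds because $h_0\ge\rho$. If it holds for $k$, then Lemma \ref{L3}(b) and (\ref{11}) give
$$ u(\pm 2L_{k+1}e)=h_ku_k(\pm 2q_ke)\le q_k^{63}h_k\le h_{k+1}.$$
Also $u(0,y)\le h_k\le h_{k+1}$ for $\|y\|\le 2$. By convexity, $u_{k+1}\le 1$ on $\Delta$.

Thus Lemma \ref{L3}(a) applies to every $u_k$. If $y$ is fixed with $\gamma(0,y)=\rho+1$, we conclude that $u(0,y)>h_k$ for all $k$. This is impossible, since $h_k\to\infty$ and $u$ is finite.
\end{proof}

It remains to nest infinitely many channels. The term $\rho(1+|s|)^\beta$ in (\ref{10}) leaves room for the narrower ones.

\vspace{2mm}

\noindent{\em Proof of Theorem} \ref{T1}. Let $N\coloneqq A+101n$, and let $\beta_j\coloneqq 101n-n/j$ for $j\in\N$. Starting with $r_0\coloneqq 1$, we choose successively numbers
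\begin{equation}\label{12}
r_j\ge 3j\,r_{j-1}^N
\end{equation}
so large that Lemma \ref{L4} applies with $\beta=\beta_j$, $\beta'=\beta_{j+1}$ and $\rho=r_j$. Denote the resulting function by $F^{(j)}$, and define
$$ f\coloneqq 1+\sum_{j=1}^\infty F^{(j)}.$$
The sets $\{r_j<\gamma<r_j+1\}$ are pairwise disjoint, and $\|x\|\ge r_j$ on the $j$th of them. Hence $f$ is smooth, and (\ref{9}) gives $1\le f(x)\le 1+\|x\|^N$.

On $\{\gamma<r_j+1\}$ we have $F^{(i)}=0$ for $i>j$, whereas $F^{(i)}\le r_{j-1}^A(1+|s|)^{\beta_j}$ for $i<j$. On this set, therefore,
\begin{equation}\label{13}
F^{(j)}\le f\le F^{(j)}+2r_{j-1}^A(1+|s|)^{\beta_j}.
\end{equation}

Suppose that an entire convex function $u$ satisfies $f\le Mu\le cf$. After subtracting an affine function, we have $u\ge 0$. Choose $j$ with $j\ge c$ and $j\ge\max_\Delta u$. Since $r_j\ge j$, we have $u\le r_j$ on $\Delta$, and (\ref{12}) and (\ref{13}) yield
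$$ F^{(j)}\le Mu\le r_jF^{(j)}+r_j(1+|s|)^{\beta_j}\quad\mbox{on }\{\gamma<r_j+1\}.$$
This contradicts Lemma \ref{L4}. \hfill$\Box$

\vspace{2mm}

We can now justify the remark made after Theorem \ref{T2}. Let $n=2$, and let $\Sigma$ be a strip that is not parallel to the $s$-axis. Its intersection with $\{r_j<\gamma<r_j+1\}$ has bounded area and lies in a disc of radius $O(r_j)$ about $o$, so that $\int_\Sigma F^{(j)}=O(r_j^N)$. By (\ref{12}), the integral of $f$ over $\Sigma\cap rB^2$ is then $O(r_j^N)$ for $r\in[r_j^N,2r_j^N]$. Each of these disjoint intervals contributes at least a fixed positive amount to the integral in Definition \ref{D1}. Thus $f$ grows slowly along every line that is not parallel to the $s$-axis.

\section{Convex functions with given Monge--Amp\`ere measures}\label{sec5}

As in \cite[Sec. 6]{Sch23}, we begin with measures of compact support. For these we use Brenier's theorem \cite{Bre91}, in the following form.

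\begin{proposition}\label{P1}
Let $\nu$ be a nonzero finite Borel measure on $\R^n$ with compact support, and let $Y$ be a convex body with $V_n(Y)=\nu(\R^n)$. There is a continuous convex function $v$ on $Y$, unique up to an additive constant, such that $\nu$ is the image of Lebesgue measure on $Y$ under $\nabla v$.
\end{proposition}

Before passing to a limit, we have to select $Y$ so that the solutions do not degenerate. The idea of adjusting an ellipsoid until a sublevel set has a prescribed shape is due to Chou and Wang \cite{CW96} and Jian and Wang \cite{JW14}. We apply it to the Legendre transform.

\begin{lemma}\label{L5}
Let $R,m>0$. There are constants $c_2,c_3>0$, depending only on $n,R,m$, with the following property. If $\nu$ is a finite Borel measure with compact support, $\nu(\{o\})=0$ and $\nu(RB^n)\ge m$, then there is an entire convex function $u$ with
$$ Mu=\nu,\qquad u(o)\le c_3,\qquad u(x)\ge c_2\|x\|\quad\mbox{for }x\in\R^n.$$
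\end{lemma}

\begin{proof}
Let ${\mathcal Q}$ be the set of positive definite symmetric $n\times n$ matrices of trace $1$. It is bounded, convex and relatively open. For $Q\in{\mathcal Q}$, let
$$ Y_Q\coloneqq\{p\in\R^n:\langle Qp,p\rangle\le\lambda(Q)\},$$
where $\lambda(Q)$ is determined by $V_n(Y_Q)=\nu(\R^n)$. Then $\lambda(Q)$ is a constant multiple of $(\det Q)^{1/n}$, so it tends to $0$ at the relative boundary of ${\mathcal Q}$.

Let $v_Q$ be the function of Proposition \ref{P1} on $Y_Q$, normalized by $\min v_Q=0$. Its gradient lies almost everywhere in the support of $\nu$, so these functions have a common Lipschitz constant. We can regard them as functions on $B^n$, by means of the linear maps $\lambda(Q)^{1/2}Q^{-1/2}$. Then they depend continuously on $Q$ in the maximum norm. In fact, if $Q_j\to Q$, then each subsequence of $(v_{Q_j})$ has a uniformly convergent subsequence. Along it the gradients converge almost everywhere, and the uniqueness in Proposition \ref{P1} shows that the limit is $v_Q$.

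All level sets $\{v_Q=t\}$ have volume zero. For $t>0$ this follows from convexity, and for $t=0$ from $\nu(\{o\})=0$. Hence there is a unique $t_Q>0$ for which the convex body
$$ K_Q\coloneqq\{p\in Y_Q: v_Q(p)\le t_Q\}$$
has volume $\alpha\coloneqq(3n)^{-n}m$. If $Q_j\to Q$ and $t_{Q_j}\to t$, then the characteristic functions of the bodies $K_{Q_j}$ converge almost everywhere to that of $\{v_Q\le t\}$, and comparing volumes gives $t=t_Q$. Therefore the covariance matrix $\Gamma(Q)$ of the uniform distribution on $K_Q$ depends continuously on $Q$.

From $K_Q\subseteq Y_Q$ we get $\tr(Q\Gamma(Q))\le\lambda(Q)$. On the other hand, $\tr\Gamma(Q)$ is at least the corresponding value for a ball of volume $\alpha$. With the unit matrix $I$, the traceless matrices
$$ \Phi(Q)\coloneqq\frac{I}{n}-\frac{\Gamma(Q)}{\tr\Gamma(Q)}$$
thus satisfy
$$ \tr\left(\Phi(Q)\left(Q-\frac{I}{n}\right)\right)=\frac1n-\frac{\tr(Q\Gamma(Q))}{\tr\Gamma(Q)}>0$$
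near the relative boundary of ${\mathcal Q}$. Shrink $\cl{\mathcal Q}$ slightly towards $I/n$. On the relative boundary of the resulting set, the linear homotopy between $\Phi$ and $Q\mapsto Q-I/n$ has no zero. By the homotopy invariance of the Brouwer degree, $\Phi$ has a zero $Q$. We fix it and omit the index $Q$.

The covariance matrix of $K$ is a multiple of $I$. By \cite[Thm. 4.1]{KLS95}, such a body lies between two balls about its centroid $p_0$ whose radii have ratio $n$. With $c_4\coloneqq(\alpha/\kappa_n)^{1/n}$, it follows that
$$ p_0+(c_4/n)B^n\subseteq K\subseteq p_0+nc_4B^n.$$
In particular, $K$ has diameter at most $d\coloneqq 2nc_4$, and $\kappa_nd^n<m$.

Choose $p_1\in K$ with $v(p_1)=0$. The set where $\|\nabla v\|\le R$ has volume at least $m$, so it contains a point $p$ with $\|p-p_1\|>d$. On the segment from $p_1$ to $p$, the points at distance greater than $d$ from $p_1$ lie outside $K$, so that $v>t$ there. By convexity,
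$$ R\ge\|\nabla v(p)\|\ge\frac{v(p)}{\|p-p_1\|}\ge\frac{t}{d}.$$

Now we define
$$ u(x)\coloneqq\max_{p\in Y}\big(\langle p-p_0,x\rangle-v(p)\big)+Rd.$$
All subgradients of $u$ lie in $Y-p_0$. For almost all $p\in Y$, the relation $p-p_0\in\partial u(x)$ is equivalent to $x=\nabla v(p)$. Hence $Mu=\nu$. Further, $u(o)=Rd$. Restricting $p$ to $K$ and using $t\le Rd$, we get $u(x)\ge(c_4/n)\|x\|$.
\end{proof}

\noindent{\em Proof of Theorem} \ref{T2}. We may assume that $\mu\not=0$. The hypothesis is invariant under translations, so we may also assume that $\mu(\{o\})=0$. Choose $R$ with $m\coloneqq\mu(RB^n)>0$. For integers $k\ge R$, let $u_k$ be the function that Lemma \ref{L5} provides for the restriction of $\mu$ to $kB^n$.

Below, $i$ and $j$ denote positive integers with $2^i,2^j\ge c_3$. The compact convex sets $\{u_k\le 2^i\}$ contain $o$ and lie in $(2^i/c_2)B^n$. By the Blaschke selection theorem and a diagonal argument, we can pass to a subsequence such that, for each $i$,
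$$ \{u_k\le 2^i\}\to K_i\quad\mbox{as }k\to\infty$$
in the Hausdorff metric. The compact convex sets $K_i$ increase with $i$.

Assume first that $\bigcup_iK_i=\R^n$. Then each ball lies in the interior of some $K_i$, and hence in $\{u_k\le 2^i\}$ for large $k$. Thus the functions $u_k$ are locally uniformly bounded. A subsequence converges locally uniformly to an entire convex function $u$, and $Mu=\mu$ by the continuity property recalled in Section \ref{sec2}.

It remains to exclude that the convex set $\bigcup_iK_i$ is contained in a halfspace. In that case there is a unit vector $w$ such that the numbers
$$ b_i\coloneqq\max\{\langle w,x\rangle:x\in K_i\}$$
increase to a finite limit $b$. Let $\varepsilon>0$ be arbitrary, and put
$$ \Sigma\coloneqq\{x\in\R^n:|\langle w,x\rangle-b|\le\varepsilon\}.$$

We first locate the points at which $u_k$ is steep in direction $w$. Fix $j$ with $b_j>b-\varepsilon/2$. For large $k$ there is a point $z_k$ with $u_k(z_k)\le 2^j$ and $\langle w,z_k\rangle\ge b-\varepsilon/2$. Let $p+tw\in\partial u_k(x)$, where $\|p\|\le c_2$. Since $u_k\ge c_2\|\cdot\|$, we have
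$$ t\langle w,z_k-x\rangle\le\big(u_k(z_k)-\langle p,z_k\rangle\big)-\big(u_k(x)-\langle p,x\rangle\big)\le 2^{j+1}.$$
With $t_0\coloneqq 2^{j+2}/\varepsilon$, this shows that
\begin{equation}\label{14}
p+tw\in\partial u_k(x),\quad\|p\|\le c_2,\quad t\ge t_0\quad\Rightarrow\quad\langle w,x\rangle\ge b-\varepsilon.
\end{equation}

Now fix $i$ and put $\delta_i\coloneqq b_{i+1}-b_i+2^{-i}$ and $R_i\coloneqq 2^{i+1}/c_2$. Let $G\coloneqq\{u_k<2^{i+1}\}$, so that $G\subseteq R_iB^n$, and let $x$ be a point of $\{u_k\le 2^i\}$ at which $\langle w,\cdot\rangle$ is maximal. If $k$ is large, then
$$ \langle z-x,w\rangle\le\delta_i\quad\mbox{and}\quad\langle z,w\rangle\le b+\varepsilon\quad\mbox{for }z\in G.$$
We apply Lemma \ref{L1} with $\ell\equiv 2^{i+1}$, $a=2^i$, $d=2R_i$ and $\delta=\delta_i$. It shows that $\partial u_k(G)$ contains the pyramid with base $(c_2/4)B^n\cap w^\perp$ and apex $(2^i/\delta_i)w$. By (\ref{14}), the part of this pyramid at height at least $t_0$ belongs to $\partial u_k(G\cap\Sigma)$. Since $Mu_k\le\mu$, we obtain
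$$ \kappa_{n-1}\left(\frac{c_2}{4}\right)^{n-1}\left(\frac{2^i}{n\delta_i}-t_0\right)\le\mu(\Sigma\cap R_iB^n).$$
Hence there is a constant $c_5$, independent of $i$, such that
$$ \int_{R_i}^{R_{i+1}}\frac{\D r}{1+\mu(\Sigma\cap rB^n)}\le\frac{R_i}{1+\mu(\Sigma\cap R_iB^n)}\le c_5\delta_i.$$
The series $\sum_i\delta_i$ converges. Since $\varepsilon>0$ was arbitrary, $\mu$ does not grow slowly along the hyperplane $\{x:\langle w,x\rangle=b\}$, contrary to the hypothesis. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bre91} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions. {\em Comm. Pure Appl. Math.} {\bf 44} (1991), 375--417.

\bibitem{Caf90} L. A. Caffarelli, A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity. {\em Ann. of Math.} {\bf 131} (1990), 129--134.

\bibitem{CL03} L. A. Caffarelli, Y. Y. Li, An extension to a theorem of J\"orgens, Calabi, and Pogorelov. {\em Comm. Pure Appl. Math.} {\bf 56} (2003), 549--583.

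\bibitem{CCK21} B. Choi, K. Choi, S. Kim, Translating surfaces under flows by sub-affine-critical powers of Gauss curvature. arXiv:2104.13186.

\bibitem{CW95} K.-S. Chou, X.-J. Wang, Minkowski problem for complete noncompact convex hypersurfaces. {\em Topol. Methods Nonlinear Anal.} {\bf 6} (1995), 151--162.

\bibitem{CW96} K.-S. Chou, X.-J. Wang, Entire solutions of the Monge--Amp\`ere equation. {\em Comm. Pure Appl. Math.} {\bf 49} (1996), 529--539.

\bibitem{Gut01} C. E. Guti\'errez, {\em The Monge--Amp\`ere Equation.} Birkh\"auser, Boston, 2001.

\bibitem{JW14} H. Jian, X.-J. Wang, Existence of entire solutions to the Monge--Amp\`ere equation. {\em Amer. J. Math.} {\bf 136} (2014), 1093--1106.

\bibitem{JTX26} T. Jin, X. Tu, J. Xiong, Sharp global Alexandrov estimates and entire solutions of Monge--Amp\`ere equations. arXiv:2602.06477.

\bibitem{JX16} T. Jin, J. Xiong, Solutions of some Monge--Amp\`ere equations with isolated and line singularities. {\em Adv. Math.} {\bf 289} (2016), 114--141.

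\bibitem{KLS95} R. Kannan, L. Lov\'asz, M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma. {\em Discrete Comput. Geom.} {\bf 13} (1995), 541--559.

\bibitem{MU25} F. Mussnig, J. Ulivelli, Explicit solutions to Christoffel--Minkowski problems and Hessian equations under rotational symmetries. arXiv:2508.11600.

\bibitem{Sch23} R. Schneider, Pseudo-cones. arXiv preprint, May 2023.

\bibitem{SZ24} V. Semenov, Y. Zhao, The growth rate of surface area measure for noncompact convex sets with prescribed asymptotic cone. arXiv:2409.18699.

\end{thebibliography}

\end{document}
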